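\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\numberwithin{equation}{section}

\title{Hopf subalgebras of Hopf algebras \\ of cohomological dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finite-dimensional Hopf algebra embeds in a Hopf algebra of cohomological dimension one with bijective antipode. The cohomological dimension can therefore jump from one to infinity on passing to a Hopf subalgebra. We also show that, over any field, a group algebra embeds in a Hopf algebra of cohomological dimension one if and only if the group acts on a tree with finite stabilizers. The proofs combine a construction of Skryabin with a lifting property for representations modulo square-zero ideals.
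\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an algebra over a field $k$. Its Hochschild cohomological dimension is
$$\cd(A)=\sup\{n : H^n(A,M)\neq 0 \text{ for some $A$-bimodule } M\}\in\mathbb N\cup\{\infty\}.$$
For a Hopf algebra, this number is also the global dimension, and the projective dimension of the trivial module (see e.g.\ \cite{bi26}). For a group algebra $k\Gamma$ it is the cohomological dimension $\cd_k(\Gamma)$, about which the following facts are fundamental.
\begin{enumerate}
\item If $\Lambda\subset\Gamma$ is a subgroup, then $\cd_k(\Lambda)\leq\cd_k(\Gamma)$.
\item If $\cd_k(\Gamma)<\infty$, then every finite subgroup of $\Gamma$ has order invertible in $k$.
\item We have $\cd_k(\Gamma)\leq 1$ if and only if $\Gamma$ acts on a tree with finite stabilizers whose orders are invertible in $k$. This is Dunwoody's form \cite{dun,dd} of the Stallings--Swan theorem.
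\end{enumerate}

The analogue of (1) for a Hopf subalgebra $B\subset A$ is the inequality
\begin{equation}\label{eq:mono}
\cd(B)\leq\cd(A).
\end{equation}
It holds when $A$ is a projective $B$-module, see \cite[Section 3]{bi16}, and it is the usual source of lower bounds. It enters, for instance, Bichon's computation for free products and universal cosovereign Hopf algebras \cite{bi18}. A finite-dimensional Hopf algebra is self-injective, so its cohomological dimension is $0$ or $\infty$. Hence \eqref{eq:mono} would give the analogue of (2): the finite-dimensional Hopf subalgebras of a Hopf algebra of finite cohomological dimension would be semisimple.

Projectivity is known when $A$ is pointed \cite{rad}, finite-dimensional \cite{nz} or cosemisimple \cite{chi}, and when $A$ is weakly finite and $B$ is finite-dimensional \cite{sk07}. Schauenburg \cite{sch} showed that it can fail if an antipode is not bijective. Recently Skryabin \cite{sk25} embedded every non-semisimple finite-dimensional Hopf algebra in a Hopf algebra with bijective antipode that is not flat over it. These examples defeat the known proof of \eqref{eq:mono}, but do not decide the inequality itself. To our knowledge no counterexample to it has been given.

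We show that \eqref{eq:mono} is false, and that its expected consequence fails as badly as possible: \emph{every finite-dimensional Hopf algebra is a Hopf subalgebra of a Hopf algebra of cohomological dimension one}. Thus a hereditary Hopf algebra may contain a small quantum group $u_q(\mathfrak g)$ or, in characteristic $p$, a group-like element of order $p$. We then find all the group algebras admitting such an embedding. The answer is the condition in (3) with the restriction on the orders removed, so it does not depend on the field.

Our Hopf algebras are built from those of \cite{sk25}, and the injectivity of the canonical maps rests on Skryabin's theorem, recalled as Theorem \ref{thm:sk}. What is new is the determination of their cohomological dimension, the extension to graphs of Hopf algebras, and the characterization for groups. The idea is that, for a suitable choice of data, Skryabin's relations force the finite-dimensional subalgebra to act through direct summands of a fixed finite-dimensional module. Such representations lift along square-zero extensions, however large the cohomology of the subalgebra may be.

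Two questions are not settled here. We do not know whether \eqref{eq:mono} can fail when both sides are finite (for the parallel problem of monoidal invariance, the finite case has a positive answer \cite{rz,bi26}). Also, our counterexamples are necessarily not cosemisimple, so they say nothing about the comparison of Hochschild and Gerstenhaber--Schack dimensions for cosemisimple Hopf algebras discussed in \cite{bi16,bi18}.

Section \ref{sec:graphs} introduces graphs of finite-dimensional Hopf algebras and states the main results. Section \ref{sec:split} contains the lifting lemmas. The ambient Hopf algebra is constructed in Section \ref{sec:cons}, and its dimension is computed in Section \ref{sec:dim}. Section \ref{sec:groups} proves the converse for group algebras.

\medskip

\textbf{Notations and conventions.}
The field $k$ is arbitrary, algebras are unital, and modules are left modules unless stated otherwise. We follow \cite{mon} for Hopf algebras, with the usual symbols $\Delta$, $\varepsilon$, $S$ and Sweedler's notation. The trivial module is written $k$. The direct sum of $\kappa$ copies of a module $M$ is $M^{(\kappa)}$. The transpose $u^t$ of a matrix $u$ over an algebra is given by $(u^t)_{ij}=u_{ji}$.

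\section{Graphs of finite-dimensional Hopf algebras}\label{sec:graphs}

Our two main results are the following.

\begin{theorem}\label{thm:fd}
Every finite-dimensional Hopf algebra is a Hopf subalgebra of a Hopf algebra $H$ with bijective antipode such that $\cd(H)=1$.
\end{theorem}

\begin{theorem}\label{thm:group}
For a group $\Gamma$, the following assertions are equivalent.
\begin{enumerate}
\item $k\Gamma$ is a Hopf subalgebra of a Hopf algebra $H$ with $\cd(H)\leq 1$.
\item $\Gamma$ acts on a tree with finite stabilizers.
\end{enumerate}
When they hold, $H$ can be chosen with bijective antipode.
\end{theorem}

For a finitely generated group, assertion (2) means that $\Gamma$ is virtually free, see \cite{dd}. The existence statements in both theorems are cases of a single result. To define the Hopf algebras it concerns, we need a standard way of imposing relations.

\begin{lemma}\label{lem:coeq}
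Let $G$ be a Hopf algebra with bijective antipode, and let $\xi_i,\eta_i:D_i\to G$ be a family of pairs of coalgebra maps. Let $J$ be the ideal generated by the spaces $(\xi_i-\eta_i)(D_i)$. Then $G/J$ is a quotient Hopf algebra of $G$, and its antipode is bijective.
\end{lemma}

\begin{proof}
Each $(\xi_i-\eta_i)(D_i)$ is a coideal, so $J$ is a bi-ideal. Let $\pi:G\to G/J$ be the quotient map. The maps $\pi S\xi_i$ and $\pi S\eta_i$ are both convolution inverses of $\pi\xi_i=\pi\eta_i$, so they are equal. The same argument, with the opposite comultiplication on $D_i$, gives $\pi S^{-1}\xi_i=\pi S^{-1}\eta_i$. Hence $J$ is stable under $S$ and $S^{-1}$.
\end{proof}

A \emph{graph of finite-dimensional Hopf algebras} consists of

$\bullet$ a non-empty connected oriented graph, possibly infinite, in which an edge $e$ goes from $o(e)$ to $t(e)$;

$\bullet$ finite-dimensional Hopf algebras $K_v$ and $L_e$, indexed by the vertices and the edges;

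$\bullet$ injective Hopf algebra maps $\alpha_e:L_e\to K_{o(e)}$ and $\beta_e:L_e\to K_{t(e)}$.

Choose a maximal subtree $T$. The \emph{fundamental Hopf algebra} $A$ is generated by the algebras $K_v$ and by invertible elements $g_e$, subject to the relations
\begin{equation}\label{eq:graph}
g_e\,\alpha_e(x)=\beta_e(x)\,g_e \quad (x\in L_e), \qquad g_e=1 \quad (e\in T).
\end{equation}
A free product of Hopf algebras with bijective antipodes is again a Hopf algebra with bijective antipode. By Lemma \ref{lem:coeq} the same is true of $A$, the $g_e$ being group-like.

\begin{theorem}\label{thm:graph}
Let $A$ be the fundamental Hopf algebra of a graph of finite-dimensional Hopf algebras, and assume that $A$ is a free left $K_v$-module for every vertex $v$. Then $A$ is a Hopf subalgebra of a Hopf algebra $\widetilde A$ with bijective antipode such that $\cd(\widetilde A)=1$.
\end{theorem}

The graph with one vertex and no edge gives Theorem \ref{thm:fd}. A tree with $L_e=k$ for all $e$ gives the free product of the $K_v$, which is free over each factor. Letting the $K_v$ run through all isomorphism classes, we obtain the following.

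\begin{corollary}
There is a Hopf algebra of cohomological dimension one, with bijective antipode, which contains a copy of every finite-dimensional Hopf algebra over $k$.
\end{corollary}

The proof of Theorem \ref{thm:graph} occupies Sections \ref{sec:split}--\ref{sec:dim}.

\section{Split representations}\label{sec:split}

In this section $R$ is an algebra and $I$ is an ideal of $R$ with $I^2=0$. We put $\bar R=R/I$, and $\bar M=M/MI$ for a right $R$-module $M$. A bar over a map or an element denotes its reduction modulo $I$.

\subsection{Split bimodules}
Let $K$ be an algebra and let $X$ be a finite-dimensional $K$-module. We regard $R\otimes X$ as a $K$-$R$-bimodule by
$$a\cdot(r\otimes x)\cdot s=rs\otimes ax.$$
If $Y$ is another finite-dimensional $K$-module, the right $R$-linear maps $R\otimes X\to R\otimes Y$ form the space $R\otimes\Hom_k(X,Y)$, with $R$ acting by left multiplication. Expanding in a basis of $R$, we see that the bimodule maps are
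\begin{equation}\label{eq:hom}
\Hom_{K\text{-}R}(R\otimes X,R\otimes Y)=R\otimes\Hom_K(X,Y).
\end{equation}
We call a $K$-$R$-bimodule \emph{split} if it is isomorphic to a direct summand of $R\otimes X$ for some finite-dimensional $K$-module $X$. Finite direct sums of split bimodules are split.

\begin{lemma}\label{lem:bimod}
\begin{enumerate}
\item If $M$ and $N$ are split $K$-$R$-bimodules, then every bimodule isomorphism $\bar M\to\bar N$ lifts to a bimodule isomorphism $M\to N$.
\item Every split $K$-$\bar R$-bimodule is isomorphic to $\bar M$ for some split $K$-$R$-bimodule $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:hom}, the reduction map $\Hom_{K\text{-}R}(M,N)\to\Hom_{K\text{-}\bar R}(\bar M,\bar N)$ is surjective when $M=R\otimes X$ and $N=R\otimes Y$. It is therefore surjective for their direct summands. Lift the given isomorphism to $f:M\to N$ and its inverse to $f':N\to M$. The map $f'f-1$ sends $M$ into $MI$, so its square is zero and $f'f$ is invertible. Likewise $ff'$ is invertible, so $f$ is an isomorphism.

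(2) The bimodule is the image of an idempotent of $\bar R\otimes\End_K(X)$ for some $X$. Idempotents lift modulo the square-zero ideal $I\otimes\End_K(X)$, and we take for $M$ the image of a lift.
\end{proof}

For an algebra map $\varphi:K\to R$, let $R_\varphi$ be the space $R$ with the bimodule structure $a\cdot r\cdot s=\varphi(a)rs$. We say that $\varphi$ is \emph{split} if $R_\varphi$ is split. This property is preserved when $\varphi$ is conjugated by a unit of $R$, or composed with an algebra map $L\to K$.

\begin{proposition}\label{prop:lift}
\begin{enumerate}
\item Every split algebra map $\bar\varphi:K\to\bar R$ lifts to a split algebra map $\varphi:K\to R$.
\item Let $\varphi,\psi:K\to R$ be split, and let $\bar g$ be a unit of $\bar R$ with $\bar g\bar\varphi(a)=\bar\psi(a)\bar g$ for all $a\in K$. Then $\bar g$ lifts to a unit $g$ of $R$ with $g\varphi(a)=\psi(a)g$ for all $a\in K$.
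\end{enumerate}
\end{proposition}

\begin{proof}
(1) Lemma \ref{lem:bimod}(2) provides a split bimodule $M$ and an isomorphism $\bar M\to\bar R_{\bar\varphi}$. By Lemma \ref{lem:bimod}(1), applied with $k$ in place of $K$, it lifts to an isomorphism of right $R$-modules $M\to R$. Transport the action of $K$ along this isomorphism. Since $\End_R(R_R)=R$, the resulting action is given by an algebra map $\varphi:K\to R$. This map lifts $\bar\varphi$, and $R_\varphi\simeq M$ is split.

(2) Left multiplication by $\bar g$ is a bimodule isomorphism $\bar R_{\bar\varphi}\to\bar R_{\bar\psi}$. It lifts to an isomorphism $R_\varphi\to R_\psi$, which is left multiplication by a unit $g$ as required.
\end{proof}

\subsection{Intertwiners}
Now let $K$ be a finite-dimensional Hopf algebra. We consider the $K$-module
$$V=k\oplus K,$$
the sum of the trivial module and the regular module, and we write $\tau:K\to\End_k(V)$ for the action. An \emph{intertwiner} for an algebra map $\varphi:K\to R$ is an element $u\in R\otimes\End_k(V)$ such that
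\begin{equation}\label{eq:int}
(1\otimes\tau(a))\,u=u\,\bigl(\varphi(a_{(1)})\otimes\tau(a_{(2)})\bigr), \qquad a\in K.
\end{equation}

The next result is the key point, and both summands of $V$ are used in it.

\begin{proposition}\label{prop:int}
Let $\varphi:K\to R$ be an algebra map.
\begin{enumerate}
\item If $\varphi$ has an invertible intertwiner, then $\varphi$ is split.
\item If $\varphi$ is split, then every invertible intertwiner for $\bar\varphi$ lifts to an invertible intertwiner for $\varphi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $R_\varphi\otimes V$ be the bimodule with structure $a\cdot(r\otimes x)\cdot s=\varphi(a_{(1)})rs\otimes a_{(2)}x$. Equation \eqref{eq:int} says that left multiplication by $u$ is a bimodule map $R_\varphi\otimes V\to R\otimes V$. So the invertible intertwiners are exactly the bimodule isomorphisms between these two bimodules.

The map
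$$R\otimes K\longrightarrow R_\varphi\otimes K,\qquad r\otimes a\longmapsto\varphi(a_{(1)})r\otimes a_{(2)}$$
is a bimodule isomorphism, with inverse $r\otimes a\mapsto\varphi(S^{-1}(a_{(1)}))r\otimes a_{(2)}$. Hence
\begin{equation}\label{eq:dec}
R_\varphi\otimes V\simeq R_\varphi\oplus(R\otimes K).
\end{equation}
If an invertible intertwiner exists, \eqref{eq:dec} shows that $R_\varphi$ is a direct summand of $R\otimes V$, which proves (1). If $\varphi$ is split, \eqref{eq:dec} shows that $R_\varphi\otimes V$ is split, and (2) follows from Lemma \ref{lem:bimod}(1).
\end{proof}

\section{The ambient Hopf algebra}\label{sec:cons}

\subsection{Totally invertible matrices}
A square matrix $u$ over an algebra will be called \emph{totally invertible} if there is a sequence of invertible matrices $(u^{(n)})_{n\in\mathbb Z}$ with
\begin{equation}\label{eq:tot}
u^{(0)}=u,\qquad (u^{(n+1)})^t=(u^{(n)})^{-1}\quad(n\in\mathbb Z).
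\end{equation}
Such a sequence is determined by $u$. A matrix $u$ over a Hopf algebra is \emph{multiplicative} if $\Delta(u_{ij})=\sum_l u_{il}\otimes u_{lj}$ and $\varepsilon(u_{ij})=\delta_{ij}$. If the antipode is bijective, a multiplicative matrix is totally invertible, with $u^{(2n)}=S^{2n}(u)$ and $u^{(2n+1)}=S^{2n+1}(u)^t$.

Let $H_\infty(d)$ be the algebra generated by the entries of $d\times d$ matrices $u^{(n)}$, $n\in\mathbb Z$, subject to the relations saying that $u^{(n)}$ and $(u^{(n+1)})^t$ are mutually inverse. It is a Hopf algebra with bijective antipode, in which every $u^{(n)}$ is multiplicative and $S(u^{(n)})=(u^{(n+1)})^t$, see \cite{tak,sch}. Algebra maps $H_\infty(d)\to R$ correspond to totally invertible matrices in $M_d(R)$.

\begin{lemma}\label{lem:tot}
Let $I$ be a square-zero ideal of $R$. A matrix over $R$ whose reduction modulo $I$ is totally invertible is itself totally invertible.
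\end{lemma}

\begin{proof}
A matrix is invertible as soon as its reduction is. So the terms of \eqref{eq:tot} can be defined successively, by $u^{(n+1)}=((u^{(n)})^{-1})^t$ for $n\geq 0$ and $u^{(n-1)}=((u^{(n)})^t)^{-1}$ for $n\leq 0$. Each of them reduces to the corresponding term of the sequence attached to $\bar u$.
\end{proof}

\subsection{Construction}
Let $A$ be a Hopf algebra with bijective antipode, and let $(K_v)$ be a family of finite-dimensional Hopf subalgebras. Put $V_v=k\oplus K_v$, with action $\tau_v$, and fix a basis of $V_v$. Let $G$ be the free product of $A$ and the Hopf algebras $H_\infty(\dim V_v)$, and let $u_v\in G\otimes\End_k(V_v)$ be the matrix $u^{(0)}$ of the factor indexed by $v$. We define $\widetilde A$ to be the quotient of $G$ by the relations
\begin{equation}\label{eq:rel}
(1\otimes\tau_v(a))\,u_v=u_v\,\bigl(a_{(1)}\otimes\tau_v(a_{(2)})\bigr),\qquad a\in K_v.
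\end{equation}
By construction, \emph{an algebra map $\widetilde A\to R$ is the same thing as an algebra map $\varphi:A\to R$ together with, for each $v$, a totally invertible intertwiner for $\varphi|_{K_v}$}.

To see that $\widetilde A$ is a Hopf algebra we argue as in \cite[Section 2]{sk25}, dropping the index $v$. The algebra $\End_k(V)$ is a $K$-module algebra for the action $a\triangleright f=\tau(a_{(1)})f\tau(S(a_{(2)}))$, so its dual $C$ is a right $K$-module coalgebra. A multiplicative matrix $u$ is the same as a coalgebra map $u:C\to G$. The relations \eqref{eq:rel} are equivalent to
$$(1\otimes\tau(a_{(1)}))\,u\,(1\otimes\tau(S(a_{(2)})))=u\,(a\otimes 1),$$
that is, to
\begin{equation}\label{eq:modco}
u(c\cdot a)=u(c)\,a,\qquad c\in C,\ a\in K.
\end{equation}
Both sides of \eqref{eq:modco} are coalgebra maps $C\otimes K\to G$. By Lemma \ref{lem:coeq}, $\widetilde A$ is a Hopf algebra with bijective antipode, and $A\to\widetilde A$ is a Hopf algebra map.

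\subsection{Injectivity}
We use the following result.

\begin{theorem}[Skryabin]\label{thm:sk}
Let $K$ be a finite-dimensional Hopf algebra and let $V=k\oplus K$. There exist a Hopf algebra $H$ with bijective antipode containing $K$ as a Hopf subalgebra, and a multiplicative matrix $u\in H\otimes\End_k(V)$ which is an intertwiner for the inclusion $K\subset H$.
\end{theorem}

In \cite{sk25}, $H(C,K)$ denotes the universal Hopf algebra receiving a Hopf algebra map from $K$ and a coalgebra map from $C$ that satisfy \eqref{eq:modco}. Proposition 3.1 there shows that $K\to H(C,K)$ is injective when $V$ has a cyclic free direct summand; the module $k\oplus K$ is among those used in the proof of Corollary 1.5 there. The map remains injective when $H(C,K)$ is replaced by its envelope with bijective antipode, as explained before Lemma 1.2 of that paper.

\begin{proposition}\label{prop:inj}
If $A$ is a free left $K_v$-module for every $v$, then $A\to\widetilde A$ is injective.
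\end{proposition}

\begin{proof}
For each $v$, let $(H_v,w_v)$ be a pair given by Theorem \ref{thm:sk} for $K_v$. Choose an infinite cardinal $\kappa$ at least equal to $\dim A$ and to all the $\dim H_v$. Consider the modules
$$U=(k\oplus A)^{(\kappa)},\qquad U_v=(k\oplus H_v)^{(\kappa)},\qquad Z_v=V_v^{(\kappa)}$$
over $A$, $H_v$ and $K_v$ respectively. The freeness assumption gives $U\simeq Z_v$ as $K_v$-modules.

We claim that $U_v\simeq Z_v$ as $K_v$-modules too. Since $K_v$ is self-injective, it is a direct summand of $H_v$, so $Z_v$ is a direct summand of $U_v$. On the other hand, the action of $w_v$ is a $K_v$-linear isomorphism from $U_v\otimes V_v$ with the diagonal action onto $U_v\otimes V_v$ with $K_v$ acting on the second factor only. The first of these modules has $U_v=U_v\otimes k$ as a direct summand, and the second is isomorphic to $Z_v$. Thus each of $U_v$ and $Z_v$ is a direct summand of the other. As $U_v\simeq U_v\oplus U_v$ and $Z_v\simeq Z_v\oplus Z_v$, we get $U_v\simeq U_v\oplus Z_v\simeq Z_v$, as claimed.

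Let $\varphi:A\to\End_k(U)$ be the action of $A$, which is faithful. A $K_v$-linear isomorphism $U_v\simeq U$ gives an algebra map $H_v\to\End_k(U)$ that agrees with $\varphi$ on $K_v$. The image of $w_v$ under this map is a totally invertible intertwiner for $\varphi|_{K_v}$. Hence $\varphi$ factors through $\widetilde A$, and $A\to\widetilde A$ is injective.
\end{proof}

\section{Cohomological dimension of the ambient Hopf algebra}\label{sec:dim}

In this section $A$ is as in Theorem \ref{thm:graph}. The freeness assumption implies that the vertex algebras $K_v$ embed in $A$, and $\widetilde A$ is the Hopf algebra attached to this family. We show that $\widetilde A$ is quasi-free in the sense of Cuntz and Quillen \cite{cq}.

\begin{proposition}\label{prop:smooth}
Let $I$ be a square-zero ideal of an algebra $R$. Every algebra map $\widetilde A\to\bar R=R/I$ lifts to an algebra map $\widetilde A\to R$.
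\end{proposition}

\begin{proof}
The given map consists of algebra maps $\bar\varphi_v:K_v\to\bar R$, units $\bar g_e\in\bar R$ satisfying the relations \eqref{eq:graph}, and a totally invertible intertwiner $\bar u_v$ for each $\bar\varphi_v$. We lift these data in turn.

By Proposition \ref{prop:int}(1), each $\bar\varphi_v$ is split. By Proposition \ref{prop:lift}(1), it has a split lift $\varphi_v:K_v\to R$. For each edge $e$, the maps $\varphi_{o(e)}\alpha_e$ and $\varphi_{t(e)}\beta_e$ from $L_e$ to $R$ are then split.

Let $e$ be an edge of $T$. The two maps have the same reduction, so by Proposition \ref{prop:lift}(2) they are conjugate by a unit congruent to $1$ modulo $I$. Conjugating $\varphi_v$ by such a unit gives another split lift of $\bar\varphi_v$. Fix a root of $T$, and modify the $\varphi_v$ in this way by induction on the distance to the root, using for each $v$ the edge of $T$ that joins it to its parent. We obtain split lifts such that
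$$\varphi_{o(e)}\alpha_e=\varphi_{t(e)}\beta_e\qquad(e\in T).$$
For $e\notin T$, Proposition \ref{prop:lift}(2) gives a unit $g_e\in R$ lifting $\bar g_e$ such that
$$g_e\,\varphi_{o(e)}(\alpha_e(x))=\varphi_{t(e)}(\beta_e(x))\,g_e\qquad(x\in L_e).$$
We have thus defined an algebra map $\varphi:A\to R$ that lifts the given map on $A$, and whose restrictions to the $K_v$ are split.

Finally, by Proposition \ref{prop:int}(2), each $\bar u_v$ lifts to an intertwiner for $\varphi_v$, which is totally invertible by Lemma \ref{lem:tot}. Together with $\varphi$, these intertwiners define the required map $\widetilde A\to R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
By Section \ref{sec:cons}, $\widetilde A$ is a Hopf algebra with bijective antipode containing $A$ as a Hopf subalgebra. For an $\widetilde A$-bimodule $M$, the space $H^2(\widetilde A,M)$ classifies the square-zero extensions of $\widetilde A$ by $M$. Applying Proposition \ref{prop:smooth} to the identity map of $\widetilde A$, we see that all these extensions split. Hence $H^2(\widetilde A,M)=0$ for every $M$, and $\cd(\widetilde A)\leq 1$.

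For the reverse inequality, let $R=k[\delta]/(\delta^2)$. The counit of $A$ and the scalar matrices $u_v=(1+\delta)1$ define an algebra map $\widetilde A\to R$ of the form $\varepsilon+\delta D$. Here $D$ is a non-zero derivation with values in the trivial bimodule $k$. Inner derivations with values in $k$ vanish, so $H^1(\widetilde A,k)\neq 0$ and $\cd(\widetilde A)=1$.
\end{proof}

This also completes the proof of Theorem \ref{thm:fd}.

\begin{example}
Let $k$ have characteristic $p>0$, and let $P$ be the permutation matrix of size $p+1$ with one fixed point and one $p$-cycle. Consider the algebra generated by an element $g$ and a totally invertible matrix $u$ of size $p+1$, with relations
$$g^p=1,\qquad (1\otimes P)\,u=u\,(g\otimes P).$$
It is a Hopf algebra of cohomological dimension $1$ in which $g$ is a group-like element of order $p$. The Hopf subalgebra generated by $g$ has infinite cohomological dimension.
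\end{example}

\begin{remark}
Let $H=\widetilde K$ be the Hopf algebra constructed for Theorem \ref{thm:fd}. The identities
$$(u^{(n+1)})^t-1=(u^{(n)})^{-1}(1-u^{(n)}),\qquad u^{(n-1)}-1=u^{(n-1)}\bigl(1-(u^{(n)})^t\bigr)$$
show that $\ker\varepsilon$ is generated as a left ideal by $K\cap\ker\varepsilon$ and the entries of $u-1$. It is therefore a finitely generated projective module, and $H$ is homologically smooth. If $K$ is not semisimple, no Hopf algebra as in Theorem \ref{thm:fd} can be pointed, cosemisimple or weakly finite, since \eqref{eq:mono} would then hold by the results recalled in the introduction.
\end{remark}

\section{Group algebras}\label{sec:groups}

In this last section we show that part of the inequality \eqref{eq:mono} survives for group algebras, and we deduce Theorem \ref{thm:group}. Let $\Gamma$ be a group. We call a $k\Gamma$-module \emph{locally injective} if its restriction to every finite subgroup is injective. The first lemma uses the coradical filtration in the manner of \cite{rad}.

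\begin{lemma}\label{lem:ext}
Let $H$ be a Hopf algebra containing $k\Gamma$ as a Hopf subalgebra, and let $N$ be a locally injective $k\Gamma$-module. Then $\Ext^j_{k\Gamma}(H,N)=0$ for all $j\geq 1$.
\end{lemma}

\begin{proof}
Left multiplication by an element of $\Gamma$ is a coalgebra automorphism of $H$. So $\Gamma$ preserves the coradical filtration $(H_m)_{m\geq 0}$ and permutes the simple subcoalgebras.

The stabilizer $\Gamma_C$ of a simple subcoalgebra $C$ is finite. Indeed, choose $c\in C$ with $\varepsilon(c)=1$. For $g\in\Gamma_C$ we have $g=gc_{(1)}S(c_{(2)})\in C\,S(C)$. This space is finite-dimensional, and distinct group-like elements are linearly independent.

Put $M_m=H_m/H_{m-1}$, with $H_{-1}=0$. Since $\Delta(H_m)\subset H_{m-1}\otimes H+H_m\otimes H_0$, the space $M_m$ is a right $H_0$-comodule. It is thus the direct sum of its components $M_m(C)$ along the simple subcoalgebras, and $gM_m(C)=M_m(gC)$ for $g\in\Gamma$. So $M_m$ is a direct sum of modules induced from finite subgroups, and Shapiro's lemma gives $\Ext^1_{k\Gamma}(M_m,N)=0$ for all $m$. As $H=\bigcup_m H_m$, Eklof's lemma \cite{ek} yields $\Ext^1_{k\Gamma}(H,N)=0$.

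Injective $k\Gamma$-modules are locally injective, and so is the cokernel of an embedding of $N$ into an injective module. The case $j>1$ follows by dimension shifting.
\end{proof}

Let $k^\Gamma$ be the $k\Gamma$-module of all functions $\Gamma\to k$. Measuring a group by the projective dimension of a module of functions is an idea of Cornick and Kropholler \cite{ck}.

\begin{proposition}\label{prop:lower}
Let $H$ be a Hopf algebra containing $k\Gamma$ as a Hopf subalgebra. Then
$$\pd_{k\Gamma}(k^\Gamma)\leq\cd(H).$$
If the orders of all finite subgroups of $\Gamma$ are invertible in $k$, then $\cd_k(\Gamma)\leq\cd(H)$.
\end{proposition}

\begin{proof}
We may assume that $n=\cd(H)$ is finite, so that $k$ has a resolution of length $n$ by projective $H$-modules $P_i$. Let $N$ be a locally injective $k\Gamma$-module. By Lemma \ref{lem:ext} we have $\Ext^j_{k\Gamma}(P_i,N)=0$ for all $j\geq 1$, and hence
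\begin{equation}\label{eq:van}
\Ext^j_{k\Gamma}(k,N)=0\qquad(j>n).
\end{equation}
If all finite subgroups have invertible order, every module is locally injective, and the second assertion follows.

In general, $k^\Gamma$ is free over each finite subgroup $F$, being isomorphic to $kF\otimes k^{F\backslash\Gamma}$. Therefore $\Hom_k(k^\Gamma,M)$, with the diagonal action, is locally injective for every $k\Gamma$-module $M$. By \eqref{eq:van},
$$\Ext^j_{k\Gamma}(k^\Gamma,M)\simeq\Ext^j_{k\Gamma}\bigl(k,\Hom_k(k^\Gamma,M)\bigr)=0\qquad(j>n),$$
which proves the first assertion.
\end{proof}

We will apply the Almost Stability Theorem of Dicks and Dunwoody \cite[Theorem III.8.5]{dd}, which reads as follows. Let $E$ be a $\Gamma$-set with finite stabilizers, and let $f$ be a function on $E$ with values in some set. Let $\mathcal V$ be the set of functions that differ from $f$ at only finitely many points. If $\mathcal V$ is $\Gamma$-stable, then it is the vertex set of a $\Gamma$-tree with finite edge stabilizers. The way we use it is familiar from the study of groups of Gorenstein cohomological dimension one, compare \cite{bdt}.

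\begin{proof}[Proof of Theorem \ref{thm:group}]
(2) $\Rightarrow$ (1). By Bass--Serre theory \cite{ser}, $\Gamma$ is the fundamental group of a graph of finite groups, and the vertex groups embed in $\Gamma$. Then $k\Gamma$ is the fundamental Hopf algebra of the corresponding graph of group algebras, and it is free over each vertex algebra. Theorem \ref{thm:graph} provides $H$, with bijective antipode.

(1) $\Rightarrow$ (2). By Proposition \ref{prop:lower} there is an exact sequence
$$0\to P_1\to P_0\to k^\Gamma\to 0$$
with $P_0$ and $P_1$ projective. After adding a large free module to both, we may assume that they are free. Choose $x\in P_0$ above the constant function $1$. The coset $x+P_1$ is $\Gamma$-stable and does not contain $0$. A non-zero element of a free $k\Gamma$-module has finite stabilizer, so all stabilizers in the $\Gamma$-set $x+P_1$ are finite.

Identify $P_1$ with the finitely supported functions on a free $\Gamma$-set $E$. The module $k^E$ of all functions is coinduced, so $H^1(\Gamma,k^E)=0$. Applying this to the cocycle $g\mapsto gx-x\in P_1$, we find $f\in k^E$ with $gf-f=gx-x$ for all $g\in\Gamma$. Then $f+P_1$ is $\Gamma$-stable, and $x+y\mapsto f+y$ is an isomorphism of $\Gamma$-sets $x+P_1\to f+P_1$. The set $f+P_1$ consists of the functions that differ from $f$ at finitely many points. By the Almost Stability Theorem it is the vertex set of a $\Gamma$-tree with finite edge stabilizers, and we have seen that its vertex stabilizers are finite.
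\end{proof}

\begin{example}
Let $\Gamma=\Gamma_1\times\cdots\times\Gamma_n$, where $n\geq 1$ and the $\Gamma_i$ are infinite, finitely generated and virtually free. Then the least cohomological dimension of a Hopf algebra containing $k\Gamma$ is exactly $n$, for every field $k$. Indeed, the tensor product of the Hopf algebras given by Theorem \ref{thm:group} contains $k\Gamma$ and has dimension at most $n$. The lower bound follows from Proposition \ref{prop:lower}, applied to a subgroup isomorphic to $\mathbb Z^n$. By contrast, $\cd(k\Gamma)=\infty$ as soon as $k$ has characteristic $p$ and $\Gamma$ has an element of order $p$.
\end{example}

\end{document}
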